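\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\DynD}{\dim_{\mathrm D}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ba}{\mathbf a}
\newcommand{\qq}{\mathbf q}

\begin{document}

\title[A dimension gap by counting digits]{The dimension gap for self-affine sponges:\\ a proof by counting digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Das and Simmons that in every dimension $d\geq 3$ there is a strongly Bara\'nski sponge, with ordered coordinates, whose Hausdorff dimension exceeds the supremum of the dimensions of its invariant measures. The example is explicit. The Cauchy--Schwarz inequality shows that its invariant measures have dimension less than $2$, and a geometric series gives a lower bound close to $31/15$ for the dimension of the sponge. The same method shows that the ratio of the two dimensions can grow linearly with $d$, which answers a question of Das and Simmons.
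\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Invariant measures are the usual tool for bounding the Hausdorff dimension of an invariant set from below, and one would like to know when they give the right answer. A basic test case is that of \emph{expanding repellers}: compact sets $K$ with $f^{-1}(K)=K$, where $f$ is a $C^1$ map defined near $K$, some iterate of which expands all tangent vectors at points of $K$.

If $f$ is conformal, then some ergodic measure has the same dimension as $K$; see \cite{GP}. The same holds for the self-affine carpets of Bedford \cite{Bedford}, McMullen \cite{McMullen}, Lalley and Gatzouras \cite{LG}, and Bara\'nski \cite{Baranski}, and for the Sierpi\'nski sponges studied by Kenyon and Peres \cite{KP}. The general case was a well-known problem from the early 1990s on (see e.g.\ \cite{LG,KP,GP}):

\begin{question}\label{q:main}
Is the Hausdorff dimension of an expanding repeller always attained by an ergodic invariant measure?
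\end{question}

Das and Simmons \cite{DS} showed that it need not even be approached by invariant measures. Their counterexample is a self-affine sponge in $\R^3$. They first prove a Ledrappier--Young type formula for a class of non-invariant product measures, and reduce the supremum over invariant measures to Bernoulli measures. They then find the gap by an asymptotic analysis in three parameters: the alphabet grows, the exponential period of the measure tends to $1$, and the exponents tend to a degenerate configuration, near which the gap appears at second order. To our knowledge this has remained the only proof. Barral and Brunet \cite{BB} have since proved a variational principle over inhomogeneous measures for deterministic and random sponges, and their random examples with a gap are perturbations of the example of \cite{DS}.

The proof in this paper needs no dimension formula and no perturbation argument. We describe a sponge by rules on base $b$ expansions, under which each digit is either \emph{free} or \emph{frozen}, and we estimate both dimensions by counting frozen digits in three coordinates. At a typical point of an invariant measure, the three proportions of frozen digits add up to at least $1$. On a suitable non-invariant subset, they add up to at most $14/15+o(1)$ at every small scale. The only outside results used are Birkhoff's ergodic theorem and the mass distribution principle.

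Several features of the construction come from \cite[\S8]{DS}. These are the use of three product systems with cyclically symmetric exponents, the idea of rotating among them periodically in logarithmic time, the ordering of the coordinates by rescaling with powers of the exponential period, and the use of a large alphabet to make the choice among the three systems negligible. As in \cite[\S5]{DS}, we treat all invariant measures at once through the set of sequences with limiting frequencies. Counting free digits is a textbook method \cite[Chapter 1]{BP}, and our use of Cauchy--Schwarz is the usual one for cyclic inequalities such as Nesbitt's. What is new is a choice of exponents, and of one deterministic order in which to apply the three systems, for which both estimates can be done exactly in a few lines.

\section{Main results}

\subsection{Qualitative results}

We use the terminology of \cite{DS}, but number the coordinates from zero.

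\begin{definition}
Let $D=\{0,\dots,d-1\}$. For each $i\in D$ let $(\phi_{i,a})_{a\in A_i}$ be a finite family of contracting similarities mapping $[0,1]$ into itself. A nonempty set $E\subset\prod_{i\in D}A_i$ determines a \emph{diagonal iterated function system} (IFS) $\Phi=(\phi_\ba)_{\ba\in E}$ and a \emph{coding map} $\pi:E^\N\to[0,1]^d$ by
\[
\phi_\ba(x)=\big(\phi_{i,a_i}(x_i)\big)_{i\in D},\qquad
\pi(\omega)=\lim_{n\to\infty}\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n}(0).
\]
The set $\Lambda_\Phi=\pi(E^\N)$ is a \emph{self-affine sponge}.
\begin{itemize}
\item It is \emph{strongly Bara\'nski} if for each $i\in D$ the intervals $\phi_{i,a}([0,1])$ $(a\in A_i)$ are pairwise disjoint.
\item It satisfies the \emph{coordinate ordering condition} if the coordinates can be numbered so that $|\phi_{0,a_0}'|>\dots>|\phi_{d-1,a_{d-1}}'|$ for every $\ba\in E$.
\end{itemize}
\end{definition}

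\begin{definition}
The Hausdorff dimension of a probability measure is the infimum of the Hausdorff dimensions of Borel sets of full measure. We write $\HD(\Phi)=\HD(\Lambda_\Phi)$. The \emph{dynamical dimension} is
\[
\DynD(\Phi)=\sup\{\HD(\pi_*\mu):\mu\text{ is a shift-invariant probability measure on }E^\N\}.
\]
\end{definition}

Our aim is a new proof of the following theorem.

\begin{theorem}[{Das and Simmons \cite[Theorem 2.8]{DS}}]\label{t:main}
In every dimension $d\geq3$, some strongly Bara\'nski sponge $\Lambda_\Phi\subset[0,1]^d$ satisfies the coordinate ordering condition and has $\HD(\Phi)>\DynD(\Phi)$.
\end{theorem}

For such a sponge the boxes $\phi_\ba([0,1]^d)$ have pairwise disjoint neighborhoods. Setting $f=\phi_\ba^{-1}$ on these neighborhoods makes $\Lambda_\Phi$ an expanding repeller, and $\pi$ conjugates the shift to $f$. So Theorem \ref{t:main} answers Question \ref{q:main} in the negative.

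\subsection{Quantitative results}

Theorem \ref{t:main} is the case $N>3^{15}$ of the next statement.

\begin{theorem}\label{t:explicit}
For all integers $d\geq3$ and $N\geq2$, there is a strongly Bara\'nski sponge $\Lambda_\Phi\subset[0,1]^d$ that satisfies the coordinate ordering condition and has
\[
\DynD(\Phi)\leq\frac{\log(3N^2)}{\log(6N)},\qquad
\HD(\Phi)\geq\frac{\log(N^{2+1/15})}{\log(6N)}.
\]
\end{theorem}

Das and Simmons ask in \cite[\S9]{DS} whether the relative gap $(\HD(\Phi)-\DynD(\Phi))/\DynD(\Phi)$ stays bounded as $d\to\infty$. A second application of our method shows that it does not.

\begin{theorem}\label{t:large}
For all $d\geq5$ and $\varepsilon>0$, there is a strongly Bara\'nski sponge $\Lambda_\Phi\subset[0,1]^d$ that satisfies the coordinate ordering condition and has
\[
\DynD(\Phi)\leq1+\varepsilon,\qquad
\HD(\Phi)\geq\lfloor (d-1)/2\rfloor-\varepsilon.
\]
\end{theorem}

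\noindent\textbf{Outline of the paper.}
Section \ref{s:digits} defines digit sponges and proves one counting lemma. Section \ref{s:gap} proves Theorem \ref{t:explicit}, and hence Theorem \ref{t:main}. Section \ref{s:large}, which is not needed for the main theorem, proves Theorem \ref{t:large}. Section \ref{s:open} contains two questions.

\medskip
\noindent\textbf{Notation.}
Once a base $b$ is fixed, an \emph{$n$-cube} is a set $\prod_{i\in D}[k_ib^{-n},(k_i+1)b^{-n})$ with integers $k_i$. Digit positions are numbered $1,2,3,\dots$.

\section{Hausdorff and dynamical dimensions of digit sponges}\label{s:digits}

\begin{definition}
Let $J$ be a set of $r$ \emph{types}. A \emph{table} is an array $(L_{i,j})_{i\in D,\,j\in J}$ of positive integers, with each entry marked either \emph{free} or \emph{frozen}.

Given a table and an integer $N\geq2$, let $b=2rN$, and split the even digits $0,2,\dots,b-2$ into $r$ sets $\Sigma_j$ $(j\in J)$ of size $N$. If the entry $L_{i,j}$ is free, let $W_{i,j}$ consist of all words of length $L_{i,j}$ over $\Sigma_j$. If it is frozen, let $W_{i,j}$ consist of just one such word. Put
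\[
A_i=\bigcup_{j\in J}W_{i,j},\qquad
E=\bigcup_{j\in J}\prod_{i\in D}W_{i,j},\qquad
\phi_{i,w_1\cdots w_\ell}(x)=\frac{w_1}{b}+\dots+\frac{w_\ell}{b^\ell}+\frac{x}{b^\ell}.
\]
We call $\Lambda_\Phi$ a \emph{digit sponge}. The letters in $\prod_i W_{i,j}$ are said to have type $j$.
\end{definition}

Two words of $A_i$ have either the same length or different first digits. So two distinct words disagree at some position, and at the first such position their digits differ by at least $2$. Hence every digit sponge is strongly Bara\'nski. It satisfies the coordinate ordering condition if $L_{0,j}<\dots<L_{d-1,j}$ for every $j$.

The base $b$ expansion of the $i$th coordinate of $\pi(\omega)$ is the concatenation of the $i$th components of $\omega_1,\omega_2,\dots$. Thus a sequence of types $\tau\in J^\N$ cuts the digit positions of coordinate $i$ into blocks of lengths $L_{i,\tau_1},L_{i,\tau_2},\dots$, each of them free or frozen according to the table. Let
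\[
F_\tau(n)=\sum_{i\in D}\#\{\text{free positions among the first $n$ in coordinate $i$}\},
\]
and let $K_\tau\subset\Lambda_\Phi$ be the set of points $\pi(\omega)$ for which $\omega$ has type sequence $\tau$. The points of $K_\tau$ are obtained by choosing one of $N$ digits independently at each free position. Since every block has length at least $1$, we get:

\begin{observation}\label{o:count}
The set $K_\tau$ meets exactly $N^{F_\tau(n)}$ of the $n$-cubes, and these cubes depend only on $\tau_1,\dots,\tau_n$.
\end{observation}

For a probability vector $\qq=(q_j)_{j\in J}$ and $i\in D$, let
\[
f_i(\qq)=\frac{\sum_{j:\,L_{i,j}\text{ free}}L_{i,j}q_j}{\sum_{j\in J}L_{i,j}q_j}.
\]

\begin{lemma}\label{l:count}
For every digit sponge and every $\tau\in J^\N$,
\begin{align}
\HD(\Phi)&\geq(\log_bN)\liminf_{n\to\infty}\frac{F_\tau(n)}{n},\label{e:lower}\\
\DynD(\Phi)&\leq(\log_bN)\max_\qq\sum_{i\in D}f_i(\qq)+\log_br.\label{e:upper}
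\end{align}
\end{lemma}

\begin{proof}
Let $0<s<\liminf_n F_\tau(n)/n$; if there is no such $s$ then \eqref{e:lower} is trivial. Choosing the free digits independently and uniformly defines a probability measure on $K_\tau$ that gives each $n$-cube mass at most $N^{-F_\tau(n)}$. A set of diameter $\rho\in[b^{-n-1},b^{-n})$ meets at most $2^d$ of the $n$-cubes, so for large $n$ its mass is at most $2^dN^{-sn}\leq2^d(b\rho)^{s\log_bN}$. The mass distribution principle \cite[Chapter 1]{BP} says that if all sets of small diameter $\rho$ have mass $O(\rho^\alpha)$, then sets of positive mass have Hausdorff dimension at least $\alpha$. So $\HD(K_\tau)\geq s\log_bN$, which proves \eqref{e:lower}.

Now let $s>\max_\qq\sum_if_i(\qq)$, and let $U_n$ be the union of the $n$-cubes that meet some $K_\tau$ with $F_\tau(n)\leq sn$. By Observation \ref{o:count} there are at most $(rN^s)^n$ such cubes. Hence each set $\bigcap_{n\geq m}U_n$ has Hausdorff dimension at most $\log_b(rN^s)$, and so does the Borel set $U=\bigcup_m\bigcap_{n\geq m}U_n$.

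Let $\mu$ be a shift-invariant probability measure, ergodic or not. By Birkhoff's ergodic theorem, for $\mu$-almost every $\omega$ each type $j$ occurs in the type sequence $\tau$ of $\omega$ with a limiting frequency $q_j=q_j(\omega)$. The first $k$ blocks of coordinate $i$ then contain $kL_{i,j}q_j+o(k)$ positions that come from type $j$. As the blocks have bounded length, $F_\tau(n)/n\to\sum_if_i(\qq)<s$, and so $\pi(\omega)\in U$. Thus $\pi_*\mu(U)=1$, which proves \eqref{e:upper}.
\end{proof}

\section{Construction of a sponge with a dimension gap}\label{s:gap}

In our example there are three types, and each freezes one of the first three coordinates. We shall apply them cyclically, in runs whose lengths double. Up to bounded shifts, the three coordinates then take turns being frozen, and between turns there are long stretches in which all three are free.

\begin{proof}[Proof of Theorem \ref{t:explicit}]
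Let $J=\{0,1,2\}$, so that $b=6N$. The first three rows of the table are as follows, with the frozen entries boxed:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
L_{i,j}&j=0&j=1&j=2\\ \hline
i=0&\boxed{2}&1&3\\
i=1&3\cdot8&\boxed{2\cdot8}&1\cdot8\\
i=2&1\cdot8^2&3\cdot8^2&\boxed{2\cdot8^2}
\end{array}
\]
For $3\leq i<d$, let every entry of row $i$ be frozen and equal to $8^i$. These rows contribute nothing to $F_\tau$ or to $\sum_i f_i$. Every column is strictly increasing, so the coordinate ordering condition holds. From now on $i$ ranges over $\{0,1,2\}$, and types are read modulo $3$.

\medskip
\emph{Upper bound for $\DynD(\Phi)$.}
Let $\qq$ be a probability vector and put $x_i=2q_i+q_{i+1}+3q_{i+2}$. Then $1-f_i(\qq)=2q_i/x_i$ and
\[
\sum_iq_ix_i=2(q_0+q_1+q_2)^2=2.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
1=\Big(\sum_iq_i\Big)^2\leq\Big(\sum_iq_ix_i\Big)\Big(\sum_i\frac{q_i}{x_i}\Big)=3-\sum_if_i(\qq).
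\end{equation}
So $\sum_if_i(\qq)\leq2$, and \eqref{e:upper} gives $\DynD(\Phi)\leq\log_b(3N^2)$.

\medskip
\emph{Lower bound for $\HD(\Phi)$.}
Let $\tau$ be the concatenation of runs numbered $k=0,1,2,\dots$, where run $k$ consists of $7\cdot2^k$ copies of the type $k\bmod3$.

Coordinate $i$ is frozen exactly during the runs $k\equiv i\pmod3$. For such $k$ put $m=k+3i$, so that $2^m=2^k8^i$. In coordinate $i$, the runs $k$, $k+1$, $k+2$ occupy $14\cdot2^m$, $14\cdot2^m$, $84\cdot2^m$ positions respectively, and
\[
(14+14+84)\cdot2^m=16\cdot2^{m+3}-16\cdot2^m.
\]
By induction, run $k$ is preceded by $16\cdot2^m-c_i$ positions, where $c_i$ does not depend on $k$. So after translation by $c_i$, the frozen positions of coordinate $i$ are the integers in the intervals
\[
I_m=(16\cdot2^m,\;30\cdot2^m],\qquad m=4i,\ 4i+3,\ 4i+6,\ \dots.
\]
Here $m\equiv i\pmod3$, so no interval is used by two coordinates. The intervals $I_m$ $(m\geq0)$ are disjoint, so if $z(n)$ is the number of integers up to $n$ in their union, then
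\[
F_\tau(n)\geq3n-z(n)-O(1).
\]
The ratio $z(n)/n$ increases along each $I_m$ and decreases between consecutive intervals. At the right endpoint of $I_m$ it equals
\[
\frac{14(1+2+\dots+2^m)}{30\cdot2^m}<\frac{14}{15}.
\]
Hence $\liminf_nF_\tau(n)/n\geq3-\frac{14}{15}=2+\frac1{15}$, and \eqref{e:lower} gives $\HD(\Phi)\geq\log_b(N^{2+1/15})$.
\end{proof}

\begin{remark}
The inequality \eqref{e:CS} holds for the type frequencies of every initial segment of $\tau$. This does not conflict with the lower bound, because the three coordinates reach position $n$ after reading three different initial segments. If the frequencies converge, as they do almost surely for an invariant measure, this makes no difference in the limit.
\end{remark}

\begin{remark}
Das and Simmons also show that the gap survives small perturbations of the maps \cite[Theorem 2.9]{DS}. For a strongly Bara\'nski IFS $\Phi$ this can be seen directly. Fix $0<\alpha<1$. Any diagonal IFS $\Psi$ with the same alphabets that is close enough to $\Phi$ is strongly Bara\'nski, with $|\psi_{i,a}'|\leq|\phi_{i,a}'|^\alpha$ and $|\phi_{i,a}'|\leq|\psi_{i,a}'|^\alpha$ for all $i,a$. In either system, the distance between the $i$th coordinates of two points is comparable to the product of the contraction ratios along the longest common prefix of their codings in $A_i^\N$. Hence $\pi_\Psi\circ\pi_\Phi^{-1}$ and its inverse are $\alpha$-H\"older. So passing from $\Phi$ to $\Psi$ changes each of $\HD$ and $\DynD$ by a factor in $[\alpha,1/\alpha]$, and a gap persists if $\alpha$ is close to $1$.
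\end{remark}

\section{Large gaps in high dimensions}\label{s:large}

We now choose a table for which no frequency vector makes two coordinates mostly free, although a suitable sequence of types makes nearly half of them mostly free at each small scale.

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $p=\lfloor(d-1)/2\rfloor$, let $t\geq2$ be an integer, and put $\lambda=t^3$. Take $J=D$, with types read modulo $d$, and set
\[
L_{i,i}=t\lambda^{di+p}\quad\text{(free)},\qquad
L_{i,i+u}=\lambda^{di+d-u}\quad\text{(frozen)},\quad 1\leq u\leq d-1.
\]
The entries of row $i$ lie strictly between $\lambda^{di}$ and $\lambda^{d(i+1)}$, so the coordinate ordering condition holds.

\medskip
\emph{Upper bound for $\DynD(\Phi)$.}
Let $i\neq j$. If $q_iq_j=0$ then $f_i(\qq)f_j(\qq)=0$, and otherwise
\[
f_i(\qq)f_j(\qq)\leq\frac{L_{i,i}q_i}{L_{i,j}q_j}\cdot\frac{L_{j,j}q_j}{L_{j,i}q_i}=t^2\lambda^{2p-d}\leq\frac1t.
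\]
So at most one of the numbers $f_i(\qq)\in[0,1]$ exceeds $t^{-1/2}$, and $\sum_if_i(\qq)\leq1+dt^{-1/2}$.

\medskip
\emph{Lower bound for $\HD(\Phi)$.}
For $k\geq0$, let run $k$ of $\tau$ consist of $\lambda^k$ copies of the type $k\bmod d$. Given an integer $m\geq d^2$, put $i=m\bmod d$ and $k=m-di$. In coordinate $i$, run $k$ occupies $t\lambda^{m+p}$ positions, all free. Each of the $d$ runs before it occupies at most $\lambda^m$ positions, each of the $d$ runs before those at most $\lambda^{m-d}$, and so on, for a total of at most $2d\lambda^m$. So in coordinate $m\bmod d$, all positions in $(2d\lambda^m,\,t\lambda^{m+p}]$ are free.

Given a large $n$, choose $M$ with $t\lambda^M<n\leq t\lambda^{M+1}$. For each of $m=M-p+1,\dots,M$, the interval just found contains $(2dn/t,\,n]$. These $p$ values of $m$ belong to different coordinates, so $F_\tau(n)\geq p(1-2d/t)n$.

\medskip
Lemma \ref{l:count} now gives
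\[
\DynD(\Phi)\leq1+dt^{-1/2}+\log_bd,\qquad
\HD(\Phi)\geq p(1-2d/t)\log_bN,
\]
where $b=2dN$. The theorem follows on taking $t$ and $N$ large.
\end{proof}

\section{Open questions}\label{s:open}

Theorem \ref{t:explicit} shows that the supremum of the gaps in $\R^3$ is at least $1/15$; its exact value is asked for in \cite[\S9]{DS}. We chose our constants to keep the arithmetic short, and the resulting alphabet is very large.

\begin{question}
What is the least number of maps needed to define a strongly Bara\'nski sponge in $\R^3$ with a dimension gap?
\end{question}

By Bara\'nski's theorem \cite{Baranski}, digit sponges in the plane have no gap. So our construction does not address the planar problem, which is raised for expanding maps in \cite[\S9]{DS} and recorded as open in the following form in \cite{Banaji}.

\begin{question}
Can a self-affine set in $\R^2$ have a gap between its Hausdorff and dynamical dimensions?
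\end{question}

\end{document}
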